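# Invariant hyperkähler structures on the cotangent bundles of arbitrary flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mykytyuk classified the invariant hyperkähler structures on invariant domains in the cotangent bundle of a compact Hermitian symmetric space. We treat all flag manifolds and all complex adjoint orbits, in all signatures, with no completeness or regularity assumption. The structures are exactly the solutions of an explicit algebraic system. They are algebraic, and their spectral invariant determines them up to a bounded finite ambiguity. We list the spectral invariants for all flag manifolds of SU(N) and for all full flag manifolds. We also construct positive definite metrics that the known spectral curve construction misses.

## 1. Introduction

### Setting

Let $G$ be a compact connected semisimple Lie group. Fix an invariant inner product $\langle\,,\rangle$ on $\mathfrak g$ and extend it bilinearly to $\mathfrak g_{\mathbb C}$. Write $\bar y$ for conjugation with respect to $\mathfrak g$, and $\operatorname{rk}y$ for the rank of $\operatorname{ad}y$. Let $\chi=(p_1,\dots,p_r)$ be homogeneous generators of the invariant polynomials, real on $\mathfrak g$, of degrees $d_i$.

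Let $\mathcal O\subset\mathfrak g_{\mathbb C}$ be an adjoint orbit of complex dimension $2n>0$, with its Kirillov–Kostant–Souriau (KKS) form
$$\omega_{\mathcal O}([\xi,y],[\eta,y])=\langle y,[\xi,\eta]\rangle .$$
A *domain over $\mathcal O$* is a connected $G$-manifold $D$ with an equivariant local diffeomorphism $x:D\to\mathcal O$. It has a complex structure $I$ and the holomorphic symplectic form $\omega=x^*\omega_{\mathcal O}$.

A *structure* on $D$ is a $G$-invariant pseudo-hyperkähler structure $(g,I,J,K=IJ)$ whose Kähler forms $\omega_1,\omega_2,\omega_3$ satisfy $\omega_2+i\omega_3=\omega$. It is *positive* if $g$ is positive definite.

This setting includes cotangent bundles. For a flag manifold $F=G_{\mathbb C}/P$, the moment map $x:T^*F\to\mathfrak g_{\mathbb C}$ makes the open $G_{\mathbb C}$-orbit a finite cover of a nilpotent orbit $\mathcal O_F$. A connected invariant open subset of $T^*F$ meets the open orbit in a dense domain over $\mathcal O_F$, and a structure is determined by its restriction to that domain. For Hermitian symmetric $F$, positive structures are the Kähler structures anticommuting with $J^-$ studied by Mykytyuk [My, Theorem 3.3].

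### Previous results

* Mykytyuk [My, Theorem 4.12], extending Biquard–Gauduchon [BG], found all positive structures on domains in $T^*F$ for irreducible Hermitian symmetric $F$. They depend on three real parameters, or on one parameter and a sign.
* Kronheimer [Kr], Biquard [Bi] and Kovalev [Kov] constructed positive structures on all orbits and on $T^*F$. Bielawski [B1] proved that the *complete* ones all arise in this way.
* For *regular* orbits, Santa-Cruz [SC] attached a pseudo-hyperkähler manifold to each real spectral curve. His construction accounts for the structures that are locally $G_{\mathbb C}$-homogeneous for all complex structures at once; see [B2].
* Bielawski–Foscolo [BF] constructed positive definite, generally incomplete, deformations of hyperkähler cones, including nilpotent orbits. In particular, every Santa-Cruz manifold has a positive component.
* Kotani [Kot] proved a Torelli-type injectivity theorem for metrics on a crepant resolution. These metrics are assumed global, algebraic and asymptotic to a given cone.

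To my knowledge, Mykytyuk's classification problem has not been treated for general $F$ without one of these extra hypotheses.

### Results

Let $X_\xi$ be the vector field of $\xi\in\mathfrak g$, extended complex linearly in $\xi$. Since $G$ is semisimple, a structure has a unique equivariant moment map $t:D\to\mathfrak g$ with $\omega_1(X_\xi,\cdot)=d\langle t,\xi\rangle$. For any map $t:D\to\mathfrak g$ put
$$A_m(\zeta)=x(m)+2i\zeta\,t(m)+\zeta^2\,\overline{x(m)} .$$

**Theorem 1.** *The moment map gives a bijection between structures on $D$ and smooth equivariant maps $t:D\to\mathfrak g$ such that*

*(i) $c(\zeta)=\chi(A_m(\zeta))$ is independent of $m$;*

*(ii) $\operatorname{rk}A_m(\zeta)\le 2n$ for all $m$ and $\zeta$.*

*The metric is given by $g(X_\xi,v)=\langle dt(Iv),\xi\rangle$ and $g(IX_\xi,v)=\langle dt(v),\xi\rangle$.*

We call $c$ the *spectral invariant*. Once $c$ is fixed, (i) and (ii) are pointwise polynomial equations for $t$. Put $\ell=\dim G$ and $N_G=\ell(2\ell-1)^{\ell-1}$.

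**Theorem 2.**

*(a) Every structure is real analytic, and locally an algebraic function of $x$.*

*(b) For each $c$ there is a closed nowhere dense invariant set $\Delta_c\subset\mathcal O$ with the following property. Over each component of $\mathcal O\setminus\Delta_c$, the solutions $(x,t)$ of (i) and (ii) form a covering with at most $N_G$ sheets (possibly none). This covering carries a structure, and every structure with invariant $c$ is pulled back from it away from $\Delta_c$.*

*(c) A domain carries at most $N_G$ structures with a given spectral invariant.*

*(d) For every structure and every $\zeta\in\mathbb C$, we have $\operatorname{rk}A_m(\zeta)=2n$ on a dense open subset of $D$.*

**Theorem 3.** *The spectral invariants of structures on domains in $T^*F$ are exactly the following. Each is attained by a positive structure.*

*(a) If $F$ is the full flag manifold of any $G$, they are the polynomial tuples with $c_i(0)=0$ and $c_i(\zeta)=\zeta^{2d_i}\overline{c_i(-1/\bar\zeta)}$. These form a real vector space of dimension $\dim G$.*

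*(b) Let $F=SU(N)/S(U(n_1)\times\dots\times U(n_k))$ and $m_j=\#\{i:n_i=j\}$. The invariants are given by*
$$\det(\eta-A(\zeta))=\prod_jP_j^{\,j},\qquad P_j=\eta^{m_j}+\sum_{l=1}^{m_j}a_{jl}(\zeta)\eta^{m_j-l},$$
*where the $a_{jl}$ are polynomials with*
$$a_{jl}(0)=0,\qquad a_{jl}(\zeta)=(-\zeta^2)^l\,\overline{a_{jl}(-1/\bar\zeta)},\qquad \sum_j j\,a_{j1}=0 .$$
*These tuples $(a_{jl})$ form a real vector space of dimension $\sum_jm_j^2-1$.*

For Grassmannians this dimension is 3 or 1, as in [My].

**Theorem 4.** *Let $F$ be any flag manifold. Every positive structure on a connected invariant open subset of $T^*F$ meeting the zero section is the restriction of one of Biquard's complete metrics.*

**Theorem 5.**

*(a) Some invariant domain in $T^*(SU(3)/T)$ carries two different positive structures with the same spectral invariant.*

*(b) Some invariant domain in $T^*(SU(4)/T)$ carries a positive structure such that, at every point $m$, the matrix $A_m(\zeta)$ is non-regular for some $\zeta$.*

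Part (a) shows that the bound in Theorem 2(c) cannot be replaced by 1, even for positive structures. In Santa-Cruz's manifolds $A_m(\zeta)$ is regular for all $\zeta$. So by (b), his construction does not give all positive structures, even locally on a regular orbit.

Two ingredients are not new. The necessity of (i) and (ii) is the standard twistor argument. The existence half of Theorem 3 uses the deformation method of [BF], and in case (a) it is their result; I include a proof in the equivariant form needed here. The new statements are the converse in Theorem 1 for arbitrary orbits with rank drops allowed, Theorem 2, the exhaustiveness of the list in Theorem 3(b), and Theorems 4 and 5.

For non-symmetric $F$, I do not determine the exact number of positive solutions or their maximal domains. The exact list of invariants is obtained only under the hypothesis of §5.

## 2. Two lemmas

For a real 2-form $\omega_1$ on $D$ put
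$$\Omega(\zeta)=\omega+2i\zeta\omega_1+\zeta^2\bar\omega .$$
The first lemma is the usual twistor criterion [HKLR].

**Lemma 6.** *A closed real 2-form $\omega_1$ belongs to a pseudo-hyperkähler structure with $\omega_2+i\omega_3=\omega$ if and only if $\Omega(\zeta)$ has rank at most $2n$ for all small $\zeta$. In that case, for all $\zeta$,*
$$\ker\Omega(\zeta)=\{w+\zeta Jw:\ w\in T^{0,1}\}.$$

*Proof.* Write $\Omega(\zeta)$ in blocks for $T^{1,0}\oplus T^{0,1}$. The rank condition says that the Schur complement of the first block vanishes. Its term of order $\zeta$ shows that $\omega_1$ has type $(1,1)$. Its term of order $\zeta^2$ then gives
$$H^{\mathsf t}W^{-1}H=\kappa\,\bar W. \tag{1}$$
Here $W$ is the matrix of $\omega$, $H$ is the Hermitian matrix of $\omega_1$, and $\kappa\neq0$ is a universal constant. In particular $\omega_1$ is nondegenerate.

Given any nondegenerate real $(1,1)$-form $\omega_1$, define $g=\omega_1(\cdot,I\cdot)$, and define $J$ by $g(J\cdot,\cdot)=\operatorname{Re}\omega$. Then $IJ=-JI$ and $g(IJ\cdot,\cdot)=\operatorname{Im}\omega$. For $v\in T^{1,0}$ and $w\in T^{0,1}$,
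$$\Omega(\zeta)(v+w,\cdot)=2g(-\zeta v+\zeta^2Jw+Jv+\zeta w,\ \cdot).$$
For $\zeta\ne0$ the kernel is therefore given by $v=\zeta Jw$ and $(J^2+1)w=0$. So the rank condition is equivalent to $J^2=-1$. Closedness of the three forms gives integrability by Hitchin's lemma [Hi, Lemma 6.8], whose proof does not use the signature. ∎

The second lemma controls the KKS form where the orbit degenerates. It is a version for families of the fact that this form extends to a resolution of an orbit closure [Pa].

**Lemma 7.** *Let $Z$ be a smooth irreducible complex variety, $f:Z\to\mathfrak g_{\mathbb C}$ a morphism, and $E\subset Z$ a prime divisor. Near a general point of $E$ there is a holomorphic 2-form $\beta$ with the following property. If a local complex submanifold $L$ is disjoint from $E$ or contained in $E$, and $f(L)$ lies in one orbit $\mathcal O'$, then $\beta|_L=(f|_L)^*\omega_{\mathcal O'}$.*

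*Proof.* Every element of $\mathfrak g_{\mathbb C}$ lies in a Borel subalgebra. Hence $f$ lies in a Borel subalgebra defined over a finite extension of $\mathbb C(Z)$. Let $q:Z'\to Z$ be the normalisation in this extension. The resulting rational map from $Z'$ to the full flag variety is regular outside codimension two.

Choose a point above a general point of $E$. There $q$ has the local form $(w_1,w_2,\dots)\mapsto(w_1^k,w_2,\dots)$, with $E$ the first coordinate hyperplane. We can also write $f\circ q=\operatorname{Ad}_a y$, with $a$ holomorphic into $G_{\mathbb C}$ and $y$ holomorphic into a fixed Borel subalgebra $\mathfrak b$. Put
$$\beta'=-d\langle y,a^{-1}da\rangle .$$

On a submanifold where $y$ takes values in $\mathcal O'$, the Maurer–Cartan equation gives
$$(\operatorname{Ad}_ay)^*\omega_{\mathcal O'}=y^*\omega_{\mathcal O'}+\beta' .$$
The variety $\mathcal O'\cap\mathfrak b$ and all its subvarieties are isotropic [CG, Theorem 3.3.7 and Proposition 1.3.30]. So $y^*\omega_{\mathcal O'}=0$.

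Average $\beta'$ over the cyclic deck group of $q$. An invariant holomorphic form equals $q^*\beta$ for a holomorphic form $\beta$. Any $L$ as in the statement has local holomorphic lifts to $Z'$, and every lift pulls $\beta'$ back to $(f|_L)^*\omega_{\mathcal O'}$. Hence so does the average. ∎

## 3. Varieties of quadratic polynomials

Let $\mathcal P$ be the space of $\mathfrak g_{\mathbb C}$-valued polynomials of degree at most 2. It has the real structure
$$A(\zeta)\mapsto\zeta^2\overline{A(-1/\bar\zeta)},$$
whose fixed points are the polynomials $x+2i\zeta t+\zeta^2\bar x$ with $t\in\mathfrak g$. Put
$$V_c=\{A\in\mathcal P:\ A(0)\in\mathcal O,\ \ \chi(A(\zeta))=c(\zeta)\text{ and }\operatorname{rk}A(\zeta)\le2n\text{ for all }\zeta\}.$$
Partition $V_c$ into finitely many smooth irreducible locally closed $G_{\mathbb C}$-stable subvarieties, called *strata*. Fix a stratum $Y$ and let
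$$U=\{(A,\zeta)\in Y\times\mathbb C:\operatorname{rk}A(\zeta)=2n\}.$$
This set is Zariski open and contains $Y\times\{0\}$.

A fibre of $\chi$ contains finitely many orbits [Kos], and the boundary of an orbit consists of orbits of smaller dimension. Therefore:

$(*)$ A connected subset of $\mathfrak g_{\mathbb C}$ on which $\chi$ and $\operatorname{rk}$ are constant lies in one orbit.

So evaluation at $\zeta$ maps the slice of $U$ at $\zeta$ into one orbit. Let $\Omega_Y(\zeta)$ be the pullback of its KKS form. Explicitly, for $v,w\in T_AY\subset\mathcal P$,
$$\Omega_Y(\zeta)(v,w)=\langle A(\zeta),[\xi,\eta]\rangle,\quad\text{where } v(\zeta)=[\xi,A(\zeta)],\ \ w(\zeta)=[\eta,A(\zeta)]. \tag{2}$$
This is holomorphic on $U$, because $\operatorname{ad}A(\zeta)$ has constant rank there.

**Proposition 8.**

*(a) $\Omega_Y(\zeta)$ is a polynomial of degree at most 2 in $\zeta$, whose coefficients are holomorphic 2-forms on $Y$.*

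*(b) If $\Omega_Y(\zeta_0)$ has rank at least $2n$ somewhere, then $\operatorname{rk}A(\zeta_0)=2n$ for general $A\in Y$.*

*(c) $\dim_{\mathbb C}Y\le4n$.*

*Proof.* (a) Apply Lemma 7 to $Z=Y\times\mathbb C$, to $f(A,\zeta)=A(\zeta)$, and to each divisorial component $E$ of $Z\setminus U$. Off $E$, the restriction of $\beta$ to the slices $\zeta=\text{const}$ equals $\Omega_Y$. So $\Omega_Y$ extends over the general points of $E$. By Hartogs' theorem it extends to $Y\times\mathbb C$.

The same argument applies to $f(A,\zeta')=\zeta'^2A(1/\zeta')$. By (2), the corresponding form is $\zeta'^2\Omega_Y(1/\zeta')$. This is holomorphic at $\zeta'=0$, which proves (a).

(b) Suppose not. Then $f$ maps a dense open part of $E=Y\times\{\zeta_0\}$ into one orbit of dimension less than $2n$. By continuity, $\Omega_Y(\zeta_0)=\beta|_E$ near a general point of $E$. Lemma 7 shows that this form has rank less than $2n$ on an open subset of $Y$, and hence everywhere. This is a contradiction.

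(c) Fix $A\in Y$. Let $\mathcal N$ be the image of the evaluation map of sheaves on $\mathbb P^1$,
$$T_AY\otimes O\to\mathfrak g_{\mathbb C}\otimes O(2).$$
It is locally free and globally generated, and $T_AY$ injects into $H^0(\mathcal N)$. Since $Y$ is $G_{\mathbb C}$-stable, the general fibre of $\mathcal N$ is $[\mathfrak g_{\mathbb C},A(\zeta)]$. So $\mathcal N$ has rank $2n$.

By (a), $\Omega_Y$ is an $O(2)$-valued skew form on $T_AY\otimes O$. By (2) it annihilates the kernel of evaluation for general $\zeta$, hence it annihilates the kernel sheaf. It therefore descends to a generically nondegenerate form $\Lambda^2\mathcal N\to O(2)$. Its Pfaffian is a nonzero map $\det\mathcal N\to O(2n)$, so $\deg\mathcal N\le2n$. Thus
$$\dim T_AY\le h^0(\mathcal N)=\deg\mathcal N+2n\le4n.\qquad∎$$

## 4. Proofs of Theorems 1 and 2

**Theorem 1: necessity and injectivity.** For a structure, and $\xi,\eta\in\mathfrak g_{\mathbb C}$,
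$$\Omega(\zeta)(X_\xi,\cdot)=d\langle A(\zeta),\xi\rangle,\qquad \Omega(\zeta)(X_\xi,X_\eta)=\langle A(\zeta),[\xi,\eta]\rangle. \tag{3}$$
The second identity and Lemma 6 give (ii).

Fix $m$. For small $\zeta$ we have $\operatorname{rk}A_m(\zeta)=2n$, so the $X_\eta$ span the complexified tangent space modulo $\ker\Omega(\zeta)$. Consequently, at $m$,
$$[\xi,A_m(\zeta)]=0\ \Longrightarrow\ X_\xi\in\ker\Omega(\zeta). \tag{4}$$
The gradient of $p_i$ at $A_m(\zeta)$ commutes with $A_m(\zeta)$. By (3) and (4), the differential of $p_i(A(\zeta))$ vanishes at $m$ for small $\zeta$. It is polynomial in $\zeta$, so (i) follows.

The formulas for $g$ restate the definition of $t$. They determine $g$, because the $X_\xi$ and $IX_\xi$ span $TD$.

**Theorem 1: sufficiency.** Let $t$ satisfy (i) and (ii). Near any point of $D$ and for small $\zeta$, the map $m\mapsto A_m(\zeta)$ takes values in one orbit of dimension $2n$, by $(*)$. Let $\tilde\Omega(\zeta)$ be the pullback of its KKS form. It is closed, holomorphic in $\zeta$, of rank at most $2n$, and it satisfies (3). Its Taylor coefficients $\tilde\Omega_k$ are smooth closed invariant forms on $D$, and $\tilde\Omega_0=\omega$.

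The strata are locally closed and finite in number. So on a dense open subset of $D$, the map $\Phi:m\mapsto A_m$ locally takes values in one stratum $Y$. There $\tilde\Omega=\Phi^*\Omega_Y$, and Proposition 8(a) gives $\tilde\Omega_k=0$ for $k\ge3$. Formula (2) and the reality of $A_m$ give
$$\tilde\Omega(\zeta)=\zeta^2\overline{\tilde\Omega(-1/\bar\zeta)} .$$
Hence $\tilde\Omega_2=\bar\omega$, and $\tilde\Omega_1=2i\omega_1$ with $\omega_1$ real. By continuity these identities hold on all of $D$. Lemma 6 now gives a structure, and by (3) its moment map is $t$. ∎

**Theorem 2.** Let $V\subset\mathcal O\times\mathfrak g$ be the set of real points of $V_c$. By Proposition 8(c), it is a semialgebraic set of dimension at most $4n=\dim_{\mathbb R}\mathcal O$.

(a) Locally the graph of $t$ is a smooth $4n$-dimensional submanifold of $V$. A smooth submanifold contained in a real analytic set of the same dimension is analytic [Ma, Ch. VI, Proposition 3.11]. Apply this to the Zariski closure of $V$. It follows that $t$ is analytic and algebraic. By Theorem 1, so is $g$.

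(b) The invariant $c$ fixes the coefficient $2\langle x,\bar x\rangle-4\langle t,t\rangle$ of $\zeta^2$ in $\langle A(\zeta),A(\zeta)\rangle$. So the projection $V\to\mathcal O$ is proper. Let $V'$ be the open set where $V$ is a submanifold and the projection is a local diffeomorphism. Let $\Delta_c$ be the image of $V\setminus V'$.

The set $\Delta_c$ is closed and invariant. By semialgebraic stratification and Sard's theorem, it lies in a semialgebraic set of dimension less than $4n$. Over its complement the projection is a proper local diffeomorphism, hence a finite covering.

Each fibre is defined in $\mathfrak g=\mathbb R^\ell$ by equations of degree at most $\max(d_i,2n+1)\le\ell$. Such a real algebraic set has at most $\ell(2\ell-1)^{\ell-1}$ components [Mi]. The other assertions follow from Theorem 1, applied to the components of the covering.

(c) Take finitely many distinct structures with invariant $c$. By (a), their moment maps take pairwise distinct values on a dense open subset of $D$. Evaluate at a point of this subset not lying over $\Delta_c$, and use (b).

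(d) Choose a nonempty open set $D'\subset D$ that $\Phi$ maps into one stratum $Y$. The form $\Phi^*\Omega_Y(\zeta)=\Omega(\zeta)$ has rank $2n$. By Proposition 8(b), the $A\in Y$ with $\operatorname{rk}A(\zeta)<2n$ form a proper subvariety, of dimension less than $4n$.

The complexified differential of $\Phi$ has rank $4n$, since $(dx,d\bar x)$ does. So $\Phi(D')$ is not contained in that subvariety. Analyticity gives density. ∎

## 5. The spectral invariants

The *sheets* of $\mathfrak g_{\mathbb C}$ are the irreducible components of the sets $\mathfrak g^{(2n)}=\{y:\operatorname{rk}y=2n\}$. Each contains a nilpotent orbit. Let $e$ be a nilpotent element in a sheet containing $\mathcal O$. In this section we assume:

> The centraliser of $e$ in the complex adjoint group is connected.

This holds for regular $e$ in every type, and for all $e$ in $\mathfrak{sl}_N$. If $\mathcal O=\mathcal O_F$, it implies that the open orbit of $T^*F$ is $\mathcal O$ itself.

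### The slice

After conjugation, $e$ lies in an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $\bar e=-f$ and $\bar h=-h$. Put
$$\Sigma=(e+\ker\operatorname{ad}f)\cap\mathfrak g^{(2n)},\qquad S=G_{\mathbb C}\cdot\Sigma .$$
Katsylo [Kat] proved that every orbit in a sheet through $e$ meets $\Sigma$, in a single orbit of the component group of the centraliser. Under our hypothesis this is a single point.

The maps $s\mapsto\mu^2\operatorname{Ad}(\mu^{-h})s$ preserve $\Sigma$ and each sheet, and contract $\Sigma$ to $e$ as $\mu\to0$. So $S$ is the union of the sheets through $e$, and is closed in $\mathfrak g^{(2n)}$. We obtain a map $\pi:S\to\Sigma$ whose fibres are the orbits.

The affine space $e+\ker\operatorname{ad}f$ is transverse to all orbits meeting it. Along $\Sigma$ the dimensions are complementary. By the inverse function theorem, $S$ is open in $\mathfrak g^{(2n)}$, and $\pi$ is locally the projection of a product of $\Sigma$ with a complex manifold.

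For $s\in\Sigma$ and $\lambda\ne0$ define $s^\dagger=\pi(\bar s)$ and $\lambda\cdot s=\pi(\lambda s)$. Write $s=e+\sum_ks_k$ with $s_k$ of $h$-weight $-k$. Then $\mu^2\cdot s=e+\sum_k\mu^{k+2}s_k$. This is even in $\mu$, so $\lambda\cdot s$ is polynomial in $\lambda$, with $0\cdot s=e$.

A *real section* is a holomorphic map $s:\mathbb C\to\Sigma$ with
$$s(0)=\pi(\mathcal O),\qquad s(\zeta)=\zeta^2\cdot s(-1/\bar\zeta)^\dagger .$$

**Proposition 9.** *The spectral invariants of structures on domains over $\mathcal O$ are exactly the maps $\chi\circ s$, for $s$ a real section. Each is attained by a positive structure on an invariant domain in $\mathcal O$.*

*Proof.* **Every structure gives a real section.** For fixed $m$, the set of $\zeta$ with $\operatorname{rk}A_m(\zeta)=2n$ is cofinite, hence connected. Since $S$ is open and closed in $\mathfrak g^{(2n)}$, the map $s_m(\zeta)=\pi(A_m(\zeta))$ is defined and holomorphic on this set.

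By $(*)$, the germ of $s_m$ at $0$ is locally independent of $m$. So all the $s_m$ agree on their common domains. By Theorem 2(d), these domains cover $\mathbb C$. The resulting map $s$ is real because $A_m$ is real.

**Construction from a real section.** We follow the method of [BF]. Put
$$A^0(\zeta)=e+\zeta h-\zeta^2f=\exp(-\zeta\operatorname{ad}f)\,e .$$
For a highest weight vector $\xi_0\in\mathfrak g_{\mathbb C}$ of weight $j$, write
$$\exp(-\zeta\operatorname{ad}f)\xi_0=\sum_{k=0}^j\zeta^k\xi_k. \tag{5}$$
This vector commutes with $A^0(\zeta)$, and $[e,\xi_{k+1}]=-(j-k)\xi_k$. The space $\mathfrak g_{\mathbb C}$ has a Hermitian orthogonal basis made of such vectors $\xi_k$. In particular, the centralisers of the $A^0(\zeta)$ span $\mathfrak g_{\mathbb C}$.

Let $\mathcal N\subset\mathfrak g_{\mathbb C}\otimes O(2)$ be the bundle with fibres $[\mathfrak g_{\mathbb C},A^0(\zeta)]$. It is the quotient of the trivial bundle $\mathfrak g_{\mathbb C}$ by these centralisers. Since they span, $\mathcal N$ has no trivial quotient, so its summands have degree at least 1. The KKS form gives $\mathcal N\cong\mathcal N^*(2)$. Hence $\mathcal N\cong O(1)^{2n}$.

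Consider
$$\mathcal Z=\{(\lambda,\zeta,y):\ y\in S,\ \pi(y)=\lambda\cdot s(\zeta)\},$$
completed over $\zeta=\infty$ using the coordinates $1/\zeta$ and $y/\zeta^2$. The local product structure of $\pi$ and the reality of $s$ show that $\mathcal Z$ is a complex manifold, submersive over $\mathbb C\times\mathbb P^1$. The graph of $A^0$ at $\lambda=0$ is a rational curve in $\mathcal Z$. Its normal bundle is an extension of $O$ by $\mathcal N$, so it has $H^1=0$ and $h^0=4n+1$.

By Kodaira's deformation theorem [Kod], the set
$$\mathcal Y=\{(\lambda,A)\in\mathbb C\times\mathcal P:\ \text{the graph of }A\text{ lies in }\mathcal Z_\lambda\}$$
is a complex manifold of dimension $4n+1$ near $(0,A^0)$. The function $\lambda$ is a submersion there, and its fibre has tangent space $H^0(\mathcal N)$. The set $\mathcal Y$ is stable under $G$ and under the real structure. So its real locus $\mathcal Y_{\mathbb R}$ is a $(4n+1)$-manifold near the compact orbit $G\cdot(0,A^0)$.

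Consider the map $(\lambda,A)\mapsto(\lambda,A(0))$ on $\mathcal Y_{\mathbb R}$. It is an immersion along that orbit: a real section of $O(1)^{2n}$ vanishing at $0$ also vanishes at $\infty$, so it is zero. It is injective on the orbit, because an element of $G$ fixing $e$ fixes $f$ and $h$. It therefore embeds an invariant neighbourhood of the orbit.

For small $\lambda>0$, the $\lambda$-slice of this neighbourhood is thus the graph of an equivariant map $t$ over an open subset of $\lambda\mathcal O$. For $\lambda=0$ it is a graph over an open subset of $G_{\mathbb C}\cdot e$. Theorem 1 gives a structure on each slice. By (2), these structures vary continuously with $\lambda$.

**Positivity.** It suffices to check this at $(0,A^0)$. Define a linear map $R$ by $R\xi_k=\xi_{k+1}$ for $k<j$ and $R\xi_j=0$. Applying (4) and Lemma 6 to (5) gives $JX_\xi^{0,1}=X_{R\xi}^{1,0}$. For $v=X^{1,0}_\xi$ it follows that
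$$2g(v,\bar v)=\omega(v,J\bar v)=\langle e,[\xi,R\bar\xi]\rangle=\langle\xi,L\bar\xi\rangle,\qquad L=-\operatorname{ad}e\circ R .$$
Since $L\xi_k=(j-k)\xi_k$, this is nonnegative. As $g$ is nondegenerate, it is positive definite.

Finally, take a component of a slice with small $\lambda>0$ and divide $A$ by $\lambda$. This gives a positive structure on a domain in $\mathcal O$ with invariant $\chi\circ s$. ∎

### Proof of Theorem 3

(a) Here $e$ is regular, and $\chi:\Sigma\to\mathbb C^r$ is an isomorphism [Kos]. The real sections are the stated tuples. Their dimension is $\sum_i(2d_i-1)=\dim G$.

(b) The orbit $\mathcal O_F$ has Jordan type $\lambda_j=\#\{i:n_i\ge j\}$. The sheets of $\mathfrak{sl}_N$ are disjoint. The one containing $\mathcal O_F$ consists of the traceless matrices whose invariant factors $q_j$, with $q_{j+1}\mid q_j$, have degrees $\lambda_j$ [Kra, Bo]. So its orbits correspond to tuples of monic polynomials $P_j=q_j/q_{j+1}$ of degrees $m_j$, subject to the trace condition. The characteristic polynomial is $\prod_jP_j^{\,j}$.

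Taking the direct sum of the companion matrices of the $q_j$ and applying $\pi$ gives a holomorphic bijection $\gamma$ from the vector space of coefficients $(a_{jl})$ to $\Sigma$. It is equivariant when $a_{jl}$ has weight $l$. All weights are positive and $\gamma^{-1}(e)=0$, so $\gamma$ is proper, hence a homeomorphism.

For holomorphic $s$, the map $\gamma^{-1}\circ s$ is then continuous with analytic graph, hence holomorphic. Conjugation $\bar y=-y^*$ sends $a_{jl}$ to $(-1)^l\bar a_{jl}$. So the real sections are the stated tuples. Each $a_{jl}$ has $2l-1$ real parameters, and the trace condition removes one. The total is $\sum_jm_j^2-1$. ∎

## 6. Proof of Theorem 4

The domain contains the whole zero section, and hence an invariant disc bundle. On the zero section $x=0$. By continuity of (i), $c_i(\zeta)$ is therefore a constant multiple of $\zeta^{d_i}$.

Let $r_\theta$ be multiplication by $e^{i\theta}$ in the fibres of the disc bundle. The quadratic polynomial associated with $t\circ r_\theta$ is
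$$e^{-i\theta}A_{r_\theta m}(e^{i\theta}\zeta).$$
So $t\circ r_\theta$ satisfies (i) and (ii) with the same $c$. By Theorem 2(c) this continuous family is finite, hence constant. Thus $\omega_1$ is circle invariant.

Biquard's construction gives a complete invariant hyperkähler metric on $T^*F$, compatible with $\omega$, with the same restriction to $F$ ([Bi]; see the introduction of [BG]). By the same argument it is circle invariant. We finish with the uniqueness argument for Feix–Kaledin metrics [Fe, Kal].

Use cotangent coordinates $(z,p)$. Both metrics are Ricci-flat Kähler, hence real analytic. They have circle-invariant local potentials $\varphi,\varphi'$, which we may take equal on $p=0$. By (1), both satisfy
$$\varphi_{z\bar z}^{\mathsf t}\varphi_{p\bar p}-\varphi_{p\bar z}^{\mathsf t}\varphi_{z\bar p}=\text{const}\cdot1$$
with the same constant.

Suppose $\varphi\ne\varphi'$. The lowest term $\psi$ of $\varphi-\varphi'$ in $(p,\bar p)$ has bidegree $(k,k)$ for some $k\ge1$. Comparing terms of degree $2k-2$ gives
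$$\varphi_{z\bar z}^{\mathsf t}\big|_{p=0}\,\psi_{p\bar p}=0 .$$
So $\psi=0$, a contradiction. The metrics agree near the zero section, and by analyticity on the whole domain. ∎

## 7. Proof of Theorem 5

We use hyperkähler quotients [HKLR] of flat spaces with indefinite metric.

**Lemma 10.** *Let a Lie group $H$ act on a pseudo-hyperkähler manifold of negative index $4k$, preserving the structure and with an equivariant moment map. Let $z$ lie in a coadjoint-invariant level, and suppose the action is free and proper near its orbit. If $\mathfrak h\cdot z$ contains a negative definite subspace of dimension $k$, then $\mathfrak h\cdot z$ is nondegenerate, and the quotient is positive definite hyperkähler near $z$.*

*Proof.* Put $T=\mathfrak h\cdot z$. Since the level is invariant, the spaces $T,IT,JT,KT$ are mutually orthogonal. Let $T_-$ be the given subspace. Its quaternionic span is negative definite of dimension $4k$, so the orthogonal complement $C_+$ of this span is positive definite.

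Now $T=T_-\oplus(T\cap T_-^\perp)$, and $T\cap T_-^\perp\subset C_+$. Hence $T$ is nondegenerate and the quotient construction applies. The horizontal space $(\mathbb HT)^\perp$ lies in $C_+$. ∎

Write a pair of complex $k\times N$ matrices as $M=M_0+\zeta M_1$, and put $M^\dagger=M_1^*-\zeta M_0^*$. Use the flat metric $|M|^2=|M_0|^2+|M_1|^2$. Up to normalisation, the moment polynomials of the right $U(N)$-action and the left $U(k)$-action are $M^\dagger M$ and $-MM^\dagger$.

In both examples the quotient has real dimension $2N(N-1)$ and carries an action of $SU(N)$ in which the centre acts trivially. Its polynomial $A$ is the traceless part of $M^\dagger M$, and $x=M_1^*M_0$ is nilpotent.

Where $x$ is regular, (3) at $\zeta=0$ shows that it is a local symplectomorphism onto the regular nilpotent orbit. The stabiliser in $SU(N)$ of a regular nilpotent matrix is the centre. So $x$ is injective on the $SU(N)$-orbit of such a point, and embeds an invariant neighbourhood of it in $T^*(SU(N)/T)$.

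### (a) Two positive structures with the same invariant

Let $M$ be $2\times3$ and $v$ be $2\times1$. Take the metric $|M|^2+\varepsilon|v|^2$, with $\varepsilon=\pm1$. Let $U(2)$ act on both on the left, and let $U(1)$ act on $v$. Reduce at the level
$$MM^\dagger+\varepsilon vv^\dagger=-48\varepsilon\zeta\cdot1,\qquad v^\dagger v=-96\zeta .$$
The quotient has dimension $32-20=12$. For both signs, $MM^\dagger$ has eigenvalues $\pm48\zeta$. Hence
$$\det(\eta-A(\zeta))=\eta(\eta^2-48^2\zeta^2).$$

Take $v=ae_1+\zeta be_2$ and
$$M_0=\begin{pmatrix}9\lambda&0&\sqrt{20}\,\lambda\\7/\lambda&0&0\end{pmatrix},\qquad M_1=\begin{pmatrix}0&7/\lambda&0\\0&9\lambda&\sqrt{20}\,\lambda\end{pmatrix}.$$
With $\sigma=101\lambda^2-49/\lambda^2$, the level equations become
$$ab=-20\varepsilon\lambda^2,\qquad a^2=48-\varepsilon\sigma,\qquad b^2=-48-\varepsilon\sigma .$$
They have the solutions
$$(\varepsilon,\lambda,a,b)=(-1,1,10,2)\quad\text{and}\quad\Big(1,\tfrac7{\sqrt{99}},\tfrac{98}{\sqrt{99}},\tfrac{-10}{\sqrt{99}}\Big).$$
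The action is free at both points. Both give the same regular nilpotent matrix
$$x=126E_{21}+7\sqrt{20}\,(E_{23}+E_{31}).$$
They give different values of $t$, since the $(1,3)$ entry of $2it=M_1^*M_1-M_0^*M_0$ is $-9\sqrt{20}\,\lambda^2$.

For $\varepsilon=1$ the quotient is positive. For $\varepsilon=-1$ the ambient negative index is 8. Let $\Pi$ be the orthogonal projection onto $\mathbb C(1,-1)$. Consider the orbit directions
$$\delta M=i\alpha\Pi M,\qquad\delta v=i(\alpha\Pi-\theta)v\qquad(\alpha,\theta\in\mathbb R).$$
Their squared norm is
$$24\alpha^2-52(\alpha-\theta)^2-52\theta^2=-2\alpha^2-104(\theta-\alpha/2)^2 .$$
This is negative definite, so Lemma 10 shows that this quotient is positive too. We obtain two different positive structures near $SU(3)\cdot x$ with the same invariant. ∎

### (b) A positive structure outside the Santa-Cruz construction

Let $M$ be $3\times4$, and let $u,v$ be $3\times1$. Take the metric
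$$|M|^2+2\operatorname{Re}(u_0^*v_0+u_1^*v_1),$$
which has negative index 12. Let $U(3)$ act on all three on the left. Let the three-dimensional Borel subgroup of $U(1,1)$ act by
$$(u,v)\mapsto e^{i\theta}(e^\rho u+isv,\ e^{-\rho}v),\qquad\theta,\rho,s\in\mathbb R .$$
Put $C=uv^\dagger+vu^\dagger$. Reduce by the product group at the level
$$MM^\dagger+C=2\zeta\cdot1,\qquad v^\dagger v=v^\dagger u=u^\dagger v=0 . \tag{6}$$
The quotient has dimension $72-48=24$. Equations (6) imply
$$C^2=(u^\dagger u)\,vv^\dagger,\qquad C^3=0 . \tag{7}$$
In particular $x$ is nilpotent.

A solution of (6) is $v=e_1+\zeta e_2$, $u=3v+4e_3$, with
$$M_0=\begin{pmatrix}0&0&-3&0\\0&0&0&2\sqrt2\\0&0&-2&0\end{pmatrix},\qquad M_1=\begin{pmatrix}2\sqrt2&3&0&0\\0&0&2&0\\\sqrt2&2&0&0\end{pmatrix}.$$
Here $v\ne0$ and $M_1$ has rank 3, so the action is free and proper nearby.

*Positivity.* Let $\Pi$ be the orthogonal projection onto $\mathbb C(1,0,-2)$. The orbit direction $(i\alpha\Pi,\theta,\rho,s)$ has squared norm
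$$-\tfrac85\alpha^2-4\alpha\theta+12\theta^2+\tfrac25s(\alpha+10\theta)-12\rho^2 .$$
On the three-dimensional subspace $s=-\frac52(\alpha+10\theta)$ this equals
$$-\tfrac{13}5\alpha^2-24\alpha\theta-88\theta^2-12\rho^2,$$
which is negative definite. By Lemma 10, the quotient is positive near our point.

*There are nearby points with $x$ regular.* It suffices to find nearby solutions of (6) at $\zeta=0$ with $x$ regular. Indeed, the metric on the orbit is nondegenerate. So the implicit function theorem moves such a solution into the full level set by a small element of the complexified group, and this does not change $x$.

Replace $u_1$ by $u_1+\delta e_3$ with $\delta>0$ small, and keep $u_0$, $v$ and $M_1$. Then
$$C(0)=6E_{12}+4E_{32}+\delta E_{13}$$
has rank 2 and nonzero square. The remaining equation $M_0M_1^*=-C(0)$ prescribes $M_0$ on the three-dimensional image of $M_1^*$. It leaves $M_0$ free on a complementary line. So we can choose a nearby solution $M_0$ that is surjective. Then $x^3=M_1^*C(0)^2M_0\ne0$, and $x$ is regular.

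*Every $A_m$ is non-regular somewhere.* Wherever $x$ is regular, (7) gives $(u^\dagger u)(0)\ne0$. The $\zeta^2$-coefficient of $u^\dagger u$ is minus the conjugate of its constant term. So $u^\dagger u$ has a root $\zeta_0\in\mathbb C$. At $\zeta_0$,
$$M^\dagger M\,(M^\dagger M-2\zeta_0)^2=M^\dagger C^2M=0 .$$
Thus the $4\times4$ matrix $A_m(\zeta_0)$ has minimal polynomial of degree at most 3, and is not regular. ∎

## 8. The Hermitian symmetric case

We show how (i) and (ii) produce the parameters and the basic formula of [My]. Let $F$ be irreducible Hermitian symmetric. Let $(e_j,h_j,f_j)$ be the commuting triples attached to the strongly orthogonal roots, and let $\mathfrak m$ be their centraliser in $\mathfrak g$. By the Harish-Chandra–Moore theorem,
$$\mathfrak g_{\mathbb C}=\bigoplus_j\mathfrak{sl}_2^{(j)}\oplus\mathfrak m_{\mathbb C}\oplus\bigoplus_{j<k}(\mathbb C^2_j\otimes\mathbb C^2_k\otimes U_{jk})\oplus\bigoplus_j(\mathbb C_j^2\otimes U_j).$$
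The multiplicity spaces $U_{jk}$ are nonzero. The $U_j$ vanish for restricted root type $C$ and are nonzero for type $BC$.

Modulo $G$, a point of the open orbit lies over the base point and has $x=\sum x_je_j$ with all $x_j>0$. It is fixed by $\exp\mathfrak m$ and by each $\exp(i\pi h_j)$. Equivariance therefore gives
$$2it=\sum_j(b_jh_j+w_je_j+\bar w_jf_j)+2iz,$$
with $b_j$ real and $z$ central in $\mathfrak m$.

Let $A_j$ be the $\mathfrak{sl}_2^{(j)}$-component of $A$, and let $\nu$ run over the eigenvalues of $2iz$ on the multiplicity spaces. By (ii) and semicontinuity, for small $\zeta$ the rank of $\operatorname{ad}A(\zeta)$ on each summand equals its value at $\zeta=0$. On the $U_{jk}$ summands this means $\nu=0$ and $\det A_j=\det A_k$. On the $U_j$ summands it means $-\det A_j=\nu^2\zeta^2$. Now
$$-\det A_j=x_j\bar w_j\,\zeta+(b_j^2+|w_j|^2-x_j^2)\,\zeta^2-x_jw_j\,\zeta^3 .$$
By (i) this is a fixed polynomial $\bar a\zeta+a_0\zeta^2-a\zeta^3$. Hence
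$$w_j=a/x_j,\qquad b_j^2=a_0+x_j^2-|a|^2x_j^{-2}.$$
This is formula (4.28) of [My], with $|a|^2=a_1^2+a_2^2$.

Finally, $z$ is central in the fixed algebra of the involution $\exp(i\pi\sum h_j)$. In type $C$ this algebra is $\mathfrak g$, so $z=0$, and the parameters are $(a_0,a)\in\mathbb R^3$. In type $BC$ its centre has dimension at most one. Then $a=0$, $a_0=\nu^2\ge0$, and $z$ is determined up to a sign, which is the $\varepsilon$ of [My].

## References

[B1] R. Bielawski, *Invariant hyperkähler metrics with a homogeneous complex structure*, Math. Proc. Cambridge Philos. Soc. 122 (1997).

[B2] R. Bielawski, *Invariant hypercomplex structures and algebraic curves*, arXiv:2104.11147.

[BF] R. Bielawski, L. Foscolo, *Deformations of hyperkähler cones*, arXiv:2012.14895.

[Bi] O. Biquard, *Sur les équations de Nahm et la structure de Poisson des algèbres de Lie semi-simples complexes*, Math. Ann. 304 (1996).

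[BG] O. Biquard, P. Gauduchon, *Hyperkähler metrics on cotangent bundles of Hermitian symmetric spaces*, in Geometry and Physics (Aarhus, 1995), Dekker, 1997.

[Bo] K. Bongartz, *Schichten von Matrizen sind rationale Varietäten*, Math. Ann. 283 (1989).

[CG] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.

[Fe] B. Feix, *Hyperkähler metrics on cotangent bundles*, J. Reine Angew. Math. 532 (2001).

[Hi] N. Hitchin, *The self-duality equations on a Riemann surface*, Proc. London Math. Soc. 55 (1987).

[HKLR] N. Hitchin, A. Karlhede, U. Lindström, M. Roček, *Hyperkähler metrics and supersymmetry*, Comm. Math. Phys. 108 (1987).

[Kal] D. Kaledin, *Hyperkaehler structures on total spaces of holomorphic cotangent bundles*, arXiv:alg-geom/9710026.

[Kat] P. Katsylo, *Sections of sheets in a reductive algebraic Lie algebra*, Math. USSR Izv. 20 (1983).

[Kod] K. Kodaira, *A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds*, Ann. of Math. 75 (1962).

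[Kos] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963).

[Kot] R. Kotani, *Principal twistor models and asymptotic hyperkähler metrics*, arXiv:2603.03923.

[Kov] A. Kovalev, *Nahm's equations and complex adjoint orbits*, Quart. J. Math. 47 (1996).

[Kra] H. Kraft, *Parametrisierung von Konjugationsklassen in $\mathfrak{sl}_n$*, Math. Ann. 234 (1978).

[Kr] P. Kronheimer, *A hyper-Kählerian structure on coadjoint orbits of a semisimple complex group*, J. London Math. Soc. 42 (1990); *Instantons and the geometry of the nilpotent variety*, J. Differential Geom. 32 (1990).

[Ma] B. Malgrange, *Ideals of Differentiable Functions*, Oxford University Press, 1966.

[Mi] J. Milnor, *On the Betti numbers of real varieties*, Proc. Amer. Math. Soc. 15 (1964).

[My] I. V. Mykytyuk, *Invariant hyperkähler structures on the cotangent bundles of Hermitian symmetric spaces*, arXiv:math/0302187.

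[Pa] D. Panyushev, *Rationality of singularities and the Gorenstein property for nilpotent orbits*, Funct. Anal. Appl. 25 (1991).

[SC] S. d'Amorim Santa-Cruz, *Twistor geometry for hyperkähler metrics on complex adjoint orbits*, Ann. Global Anal. Geom. 15 (1997).
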